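# Finite-time passive reset of waveguide single-photon detectors

Claude

*Autonomous unpublished manuscript*

**Superconducting nanowires on waveguides detect photons on chip with an efficiency that grows with their length [1–4]. Length also adds kinetic inductance L, so that after each click the bias current returns exponentially, with time constant τ = L/R [5]. Raising the load resistance R helps only until the wire latches in its resistive state [6–8]. Here we show theoretically that passive readout can go beyond this limit. For every resistive load with which a detector resets, including the largest, we construct a passive linear network that leaves the detection event unchanged and then restores the current completely, in finite time and without overshoot. If the film cools within a time t_c ≪ τ, the recovery takes about π√(τt_c/2). Among passive networks that hold the current down as well as the resistor does, our construction is exactly optimal for an infinite sequence of ratios t_c/τ, and within a factor 4/3 for every ratio. For the GaAs detector of Ref. [1] and an assumed t_c of 0.5 ns, complete recovery takes 2.6 ns, whereas the 50 Ω load needs 10.8 ns to reach 95%.**

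Sprengers et al. [1] placed NbN wires on a GaAs ridge and obtained a device efficiency near 20%, with τ = 3.6 ns. They estimated a counting rate near 100 MHz by allowing 3τ for 95% recovery. On-chip efficiencies have since approached unity [2–4], and several ways of gaining speed have been developed. Optical cavities permit shorter wires [9] and have given a 120 ps decay time, at 30% efficiency and over a narrow optical band [4,10]. Arrays share the light among many wires, each with its own recovery time [11]. Dc-coupled readout [12] and recent damped ac-coupled circuits [13] suppress baseline shifts but leave L/R unchanged. Active quenching shortens the recovery by using powered electronics next to the detector [14]. For a given wire and a passive circuit, the fastest established method known to us is to add series resistance up to the latching limit [6,7]. That is the benchmark we improve on. A resistor must be small enough to keep the current low while the film is hot, and it remains just as small after the film has cooled. A transmission line separates these two stages, since the wire cannot sense its termination until an echo returns. Echoes are usually a nuisance in these detectors [15], but delayed signals have long been used to cancel transients in control systems [16]. We determine how quickly passive echoes can restore the current.

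We use the standard lumped circuit [5–7]. A current source I_b feeds the wire in parallel with a dc-coupled, linear, time-invariant, passive network of impedance Z(p), where p is the Laplace variable. The wire is a constant inductance L in series with a resistance R_n(t) ≥ 0. This resistance is triggered by a photon at t = 0 and evolves causally under the wire current I(t), by a law that we need not specify. With V = R_nI, the missing current J = I_b − I is

$$J(t)=\frac1L\int_0^t d(t-t')V(t')\,dt',\qquad \int_0^\infty d(t)e^{-pt}dt=\frac{L}{pL+Z(p)}. \tag{1}$$

A resistor gives d(t) = exp(−t/τ). We say that a network has *recovery time* T if d(t) = 0 for t ≥ T. The current then equals I_b from a time T after the end of any voltage pulse. Our thermal assumption is that the detector works with some resistor:

**(H)** With the load R, the resistive phase of each detection event at full bias ends at some time t_h ≤ t_c. The wire then stays superconducting, and from t_c onwards its switching current exceeds I_b by a fixed margin.

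A superconducting wire dissipates nothing, so its cooling after t_h does not depend on the current. Avoiding latching already requires the cooling to be fast compared with τ [8]. To state the results, define the decreasing sequence

$$h_1=\infty,\qquad h_m=-\tau\ln\cos\frac{\pi}{m+1}\quad(m\ge2),$$

and let n be the least integer with h_n ≤ t_c. All proofs are in the Methods.

**Theorem 1.** *Under (H) there is a passive network with recovery time*

$$T_*=\min\left\{\,n\,t_c,\ \ (n-1)h_{n-1},\ \ \tau\ln\!\big(2+e^{t_c/\tau}\big)\right\}. \tag{2}$$

*Up to t_c, the wire's current and voltage are the same as with the resistor. The wire does not switch again. After t_h its current rises monotonically, is never lower than with the resistor, never exceeds I_b, and equals I_b from t_h + T_\* onwards.*

For t_c ≪ τ, Eq. (2) gives T_\* ≈ π√(τt_c/2). The resistor needs τ ln(1/ε) to remove all but a fraction ε of the missing current, so the speed-up grows without bound as either ε or t_c/τ decreases. The network is a line of impedance R followed by a reflecting termination. Its impedance is

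$$Z(p)=R\,\frac{1-p\tau\,[1+N(p)]}{1-p\tau+N(p)},\qquad N(p)=\sum_k\nu_k e^{-pt_k}, \tag{3}$$

with finitely many delays t_k ≥ t_c and explicit weights ν_k. For t_c = τ ln 2, for example, N = (1/3)exp(−pt_c) − (2/3)exp(−2pt_c).

One might hope to restore the current abruptly at t_c. Passivity forbids this, because it forces d to be a positive-definite function. Inequalities of Fejér [17] and of Boas and Kac [18] limit how quickly such a function can fall to zero, and they lead to a converse.

**Theorem 2.** *Suppose a passive network has d(t) ≥ exp(−t/τ) for 0 ≤ t ≤ t_c, so that during this interval it holds the current at least as low as the resistor does for every voltage pulse V ≥ 0. Any recovery time T of this network satisfies*

$$T\ \ge\ \max\{\,n h_n,\ (n-1)t_c\,\}\ \ge\ \tfrac34T_*. \tag{4}$$

*In particular, T_\* = nt_c is the exact optimum when t_c = h_n. If we require only that |d(t)| ≤ ε < 1 for t ≥ T_ε, then*

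$$T_\varepsilon\ \ge\ t_c\left[\frac{\arccos\varepsilon}{\arccos e^{-t_c/\tau}}-1\right]. \tag{5}$$

The ratio of T_\* to the lower bound in Eq. (4) tends to one for both small and large t_c/τ. Equation (5) shows that the square-root law also governs incomplete recovery. For t_c ≪ τ, no network in this class settles to 5% more than about 2.1 times sooner than ours recovers completely.

The ideal termination is a distributed network. A finite lumped termination behind the same line approximates d uniformly in time to any accuracy, and still leaves the first t_c exactly unchanged (see Methods). Much of the gain is available from a single cable and a resistor.

**Theorem 3.** *Terminate a line of impedance R and round-trip time t_c in the resistance R(1+γ)/(1−γ), where*

$$x=\sqrt{1+2\tau/t_c},\qquad \gamma=\frac{x-1}{x+1}\,e^{-xt_c/\tau}.$$

*Under (H), all conclusions of Theorem 1 hold except recovery in finite time. Moreover J(t_h+t) ≤ d(t)J(t_h), with*

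$$0<d(t)\le\left[1+(x-1)e^{2/(x+1)}\,\frac t\tau\right]e^{-xt/\tau}. \tag{6}$$

None of these networks weakens the signal in principle. If the amplifier input is the only dissipative element, it receives the same pulse energy and the same integrated squared slope as it would if it were itself the load R. The Cramér–Rao limit on timing in white amplifier noise is therefore unchanged.

Table 1 compares Theorem 1 with the resistor. The speed-ups depend only on t_c/τ, so they also apply to a detector whose series resistance has already been raised to the latching limit.

| t_c/τ at most | n | T_\*/τ | Speed-up over 95% recovery | Speed-up over 99% recovery | T_\* for τ = 3.6 ns |
|---|---|---|---|---|---|
| 0.079 | 7 | 0.55 | 5.4 | 8.3 | 2.0 ns |
| 0.143 | 5 | 0.72 | 4.2 | 6.4 | 2.6 ns |
| 0.346 | 3 | 1.04 | 2.9 | 4.4 | 3.7 ns |
| 0.693 | 2 | 1.39 | 2.2 | 3.3 | 5.0 ns |

Table 1: Complete recovery at t_c = h_n, compared with partial recovery through the resistor. All times are counted from t_h, which is the same in both circuits.

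Reference [1] does not report t_c, so the following values are conditional. If t_c ≤ 0.51 ns, its 50 μm detector could be clocked at 320 MHz with no electrical memory between pulses. With Theorem 3, a 50 Ω line of round-trip time 0.52 ns ending in 101 Ω gives 95% recovery within 4.6 ns and 99% within 6.3 ns. The plain 50 Ω load takes 10.8 ns and 16.6 ns. Lengthening the detector to 102 μm raises its calculated absorptance from 90% to 99% [1] and raises τ to 7.3 ns. If t_c ≤ 0.58 ns for this wire, it recovers completely in 4.1 ns. It then absorbs more light than the original detector and resets in less than half the time.

These results concern the circuit model above. No device was built or simulated, and we claim no efficiency record. Line loss and a current-dependent inductance would leave a residual tail. The guarantee against latching covers clicks separated by the full recovery, as with a clocked source. A photon that fires the wire earlier meets the returning echoes, and (H) does not cover that event. A detector with a wide efficiency plateau needs less than 95% recovery and gains correspondingly less. Finally, Theorem 2 does not constrain active or nonlinear circuits, or networks that hold the current down less well than the chosen resistor.

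In conclusion, the largest non-latching resistor does not set the recovery limit of a passively read nanowire. A passive network can reproduce the detection event obtained with that resistor and then return the full current in a finite time, of the order of the geometric mean of the inductive and cooling times when cooling is fast. The optical design is untouched, so the method can be combined with long travelling-wave absorbers, cavities or arrays.

**Methods:**

We use units with R = L = τ = 1, and write a = t_c and Y = 1/(p+Z). We extend d to an even function and denote its Fourier transform by $\hat d$.

*Passive networks*

A network is passive when Z is analytic with Re Z ≥ 0 for Re p > 0, and is real for real p. Then Re Y ≥ 0 and |Y| ≤ 1/Re p. By the Herglotz representation [19], such a function has the form

$$Y(p)=\int\frac{d\mu(\omega)}{p-i\omega},$$

where μ is an even positive measure of mass at most one. Hence d(t) = ∫cos ωt dμ is continuous and positive definite, with d(0) ≤ 1.

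Conversely, let d be real, continuous and positive definite with d(0) = 1. By Bochner's theorem it comes from an even probability measure μ. The Cauchy–Schwarz inequality gives

$$|Y|^2\le\int\frac{d\mu}{|p-i\omega|^2}=\frac{\operatorname{Re}Y}{\operatorname{Re}p}.$$

Thus Re(1/Y) ≥ Re p, and Z = 1/Y − p is passive.

The design problem is therefore to extend exp(−|t|) from [−a, a] to a positive-definite function of short support. This is a case of Krein's extension problem. A straight-line continuation of Pólya type gives support [−1−a, 1+a], see Ref. [20], but does not give the square-root law.

*Construction of the networks*

We give two designs. In each, d is continuous, has compact support, equals exp(−|t|) near zero, and satisfies d″ = d between knots 0 < t₁ < t₂ < …. Let ν_k be the drop in slope at t_k. Integrating by parts twice gives

$$(1+\omega^2)\hat d(\omega)=2\operatorname{Re}[1+N(i\omega)],\qquad Y(p)=\frac{1-p+N(p)}{1-p^2}. \tag{7}$$

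The second identity yields Eq. (3). We show that both designs have $\hat d\ge0$ and the following property:

**(P)** d(t) = exp(−t) on [0, a], and d(t)exp(t) is nonnegative and nonincreasing for t ≥ 0.

*First design.* Choose an integer m ≥ 2 and a step h ≥ max(a, h_m). Put φ = π/(m+1). Let f_j = sin jφ for 1 ≤ j ≤ m, with f_j = 0 otherwise. Fejér's extremal sequence is

$$e_k=\sum_j f_jf_{j+k}\Big/\sum_j f_j^2 .$$

It is positive definite and vanishes for |k| ≥ m. The identity f_{j−1} + f_{j+1} = 2f_j cos φ, valid for 1 ≤ j ≤ m, gives e₁ = cos φ. The sequence f is log-concave without internal zeros, and convolution preserves this property [21]. Hence 0 ≤ e_{k+1} ≤ e_k cos φ for k ≥ 0.

Set ρ = exp(−h)/cos φ, which is at most one because h ≥ h_m. The sequence $c_k=\rho^{|k|}e_k$ is a product of positive-definite sequences, so it is positive definite. It satisfies c₀ = 1, c₁ = exp(−h), and 0 ≤ c_{k+1} ≤ c_k exp(−h) for k ≥ 0. Interpolate it by

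$$d(t)=\sum_k c_k\Lambda(t-kh),\qquad \Lambda(t)=\frac{\sinh(h-|t|)}{\sinh h}\ \ \text{for }|t|\le h, \tag{8}$$

with Λ = 0 elsewhere. Then

$$\hat d(\omega)=\frac{2(\cosh h-\cos h\omega)}{(1+\omega^2)\sinh h}\sum_k c_ke^{-ikh\omega}\ \ge\ 0 .$$

On [0, h], the function d solves d″ = d and has the same endpoint values as exp(−t), so the two coincide. On each later interval, d(t)exp(t) has the form A + B exp(2t) and is monotone. Its endpoint values are nonnegative and nonincreasing, which proves (P). The recovery time is mh, and

$$t_k=kh,\qquad \nu_k=\frac{2c_k\cosh h-c_{k-1}-c_{k+1}}{\sinh h}\qquad(1\le k\le m).$$

The choices (m, h) = (n, a) and, for n ≥ 3, (n−1, h_{n−1}) give the first two terms of Eq. (2).

*Second design.* Let T = ln(2 + eᵃ) and y = T − a. Take d = exp(−t) on [0, a], take d = exp(−a) sinh(T−t)/sinh y on [a, T], and take d = 0 afterwards. Property (P) is immediate. The knots are a and T, with

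$$\nu_1=e^{-a}(\coth y-1),\qquad \nu_2=-\frac{e^{-a}}{\sinh y}.$$

Therefore

$$|\nu_1|+|\nu_2|=e^{-a}\left(\coth\tfrac y2-1\right)=\frac{2}{e^T-e^a}=1 .$$

Equation (7) now gives $\hat d\ge0$. This design provides the third term of Eq. (2).

*Reset of the wire*

With the resistor, I′ + (1+R_n)I = I_b and I(0) = I_b. Hence 0 ≤ I ≤ I_b and V ≥ 0.

Now connect any network satisfying (P). On [0, a], Eq. (1) is the same as for the resistor, and the wire responds causally. Its electrical and thermal evolution on that interval is therefore the same. In particular V = 0 on (t_h, a].

For as long as the wire remains superconducting after t_h,

$$J(t_h+t)=\int_0^{t_h}d(t+r)\,V(t_h-r)\,dr .$$

By (P), J(t_h+t)exp(t) is nonnegative and nonincreasing. Also d(t+r) ≤ d(t)exp(−r) = d(t)d(r) for r ≤ t_h. It follows that

$$0\le J(t_h+t)\le d(t)J(t_h)\le e^{-t}J(t_h). \tag{9}$$

The last expression is the missing current with the resistor. The wire current thus stays in [0, I_b], and by (H) there can be no first time after a at which the wire switches again. Equation (9) then holds for all t ≥ 0, which completes the proof of Theorem 1.

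*Lower bounds*

Fejér's inequality [17] states that if $c_0+2\sum_{k=1}^{m-1}c_k\cos k\theta\ge0$ for all θ, then c₁ ≤ c₀ cos[π/(m+1)]. Following Boas and Kac [18], we apply it to the positive-definite sequence c_k = d(kh). For any passive network with recovery time T, it gives

$$T\le mh\quad\Longrightarrow\quad d(h)\le\cos\frac{\pi}{m+1}. \tag{10}$$

Suppose T ≤ (n−1)a. Then d(a) ≤ cos(π/n) < exp(−a) by the minimality of n, contrary to the hypothesis. Suppose instead that T < nh_n, and choose h with T/n ≤ h < h_n ≤ a. Then d(h) ≤ exp(−h_n) < exp(−h), again a contradiction. This proves the first inequality in Eq. (4).

It remains to bound the ratio of T_\* to max{nh_n, (n−1)a}.

- For n ≥ 4, it is at most n/(n−1) ≤ 4/3.
- For n = 3, it is at most 2h₂/(3h₃) = 4/3, since h₂ = ln 2 = 2h₃.
- For n = 2, it is at most ln(2+eᵃ)/max(ln 4, a). This is largest at a = ln 4, where it equals ln 6/ln 4 < 4/3.

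For Eq. (5), we use the angle argument behind the Mandelstam–Tamm bound [22]. The hypothesis forces d(0) = 1. By positive definiteness there are real unit vectors v_j with ⟨v_j, v_k⟩ = d((j−k)a). Consecutive vectors make an angle of at most ϑ = arccos exp(−a). The triangle inequality for angles gives d(ka) ≥ cos kϑ whenever kϑ ≤ π. Take the largest integer k with kϑ < arccos ε. Then d(ka) > ε, so T_ε > ka ≥ a(arccos ε/ϑ − 1). This proves Theorem 2.

*Finite circuits*

The reflection coefficient S = (Z−1)/(Z+1) satisfies

$$Y=\frac{1-S}{(p+1)-S(p-1)}. \tag{11}$$

For either design, write N = exp(−pt₁)Q. Equation (3) gives

$$S=e^{-pt_1}\Gamma,\qquad \Gamma=\frac{p+1}{p-1}\,\frac{Q}{2+N}.$$

Since Y is finite at p = 1, Eq. (7) implies Q(1) = 0, so Γ has no pole there. For Re p ≥ 0 we have Re(1+N) ≥ 0, and hence |2+N| ≥ max(1, |N|). Thus Γ is bounded and analytic in the right half-plane, with |Γ| ≤ 1 on its boundary. It is a passive termination behind a line of round-trip time t₁.

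The termination involves the delay factor exp(−ph) in the first design, and the factors exp(−pa) and exp(−py) in the second. Replace each such factor exp(−pu) inside Γ by

$$\left(\frac{1-bp}{1+bp}\right)^{M},\qquad b=\tanh\frac{u}{2M}.$$

This rational function has unit modulus on the imaginary axis and equals exp(−u) at p = 1. It tends to exp(−pu) as M → ∞. The replacement preserves Q(1) = 0. It also preserves Re(1+N) ≥ 0. In the first design this is because 1+N is a polynomial in the delay factor with nonnegative real part on the unit disk. In the second it is because |ν₁| + |ν₂| = 1.

The resulting Γ_M is therefore real, rational and passive. Darlington's theorem realizes every such function by a finite lossless network ending in one resistor [23]. We keep the line in front of it, so the corresponding function d_M equals exp(−t) up to t₁.

At every frequency Γ_M → Γ. The limiting denominator in Eq. (11) is 2(p+1)/(2+N), which does not vanish. Hence the densities g_M = Re Y_M/π converge pointwise to g = Re Y/π. The measures μ_M and μ both have mass one, and μ has density g. Dominated convergence then gives

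$$\sup_t|d_M(t)-d(t)|\le\|\mu_M-\mu\|\le2\int(g-g_M)_+\,d\omega\ \longrightarrow\ 0 .$$

Since ∫V dt ≤ eᵃJ(t_h) ≤ eᵃI_b, the current after an isolated click also converges uniformly. For large M its error is smaller than the margin in (H).

*A single line and resistor*

Here S = γ exp(−pa). Equation (11) gives d = exp(−t) on [0, a] and, between later multiples of a,

$$d'(t)+d(t)=\gamma\,[d'(t-a)-d(t-a)]. \tag{12}$$

Set w = d exp(xt) and κ = (x−1)/(x+1). With the stated value of γ, Eq. (12) becomes

$$w'(t)=\kappa\,w'(t-a)+(x-1)\int_{t-a}^{t}w'(t')\,dt'.$$

Since a = 2/(x²−1), the weights sum to κ + (x−1)a = 1. Thus w′ is an average of its earlier values. On [0, a] it lies between x−1 and (x−1)exp[2/(x+1)]. Grönwall's inequality, applied to w′ minus either bound on successive intervals of length a, keeps it in that range for all t.

Integrating from w(0) = 1 proves Eq. (6). With d > 0, Eq. (12) gives d′ + d ≤ 0 by induction over the same intervals. Property (P) therefore holds, and the argument leading to Eq. (9) proves Theorem 3.

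*Output signal*

Let v be the voltage across the amplifier input resistance R_a, assumed to be the only dissipative element. Power balance at each frequency gives $|\hat v|^2/R_a=\operatorname{Re}Y\,|\hat V|^2$. By Parseval's theorem,

$$\frac1{R_a}\int v^2\,dt=\frac12\iint d(t-t')\,V(t)V(t')\,dt\,dt' .$$

For V of bounded variation, the same identity holds with v and V replaced by their derivatives. Both double integrals involve only |t−t′| ≤ t_h ≤ a, where d equals its value for the resistor. The pulse energy and the integrated squared slope are therefore unchanged.
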